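\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HC}{\mathcal{H}^{s}_{\infty}}

\title[Random rectangles on self-similar carpets]{A short proof of the dimension
formula for random rectangles on self-similar carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Daviaud's formula for the Hausdorff dimension of the
set of points of a base-$b$ carpet covered infinitely often by random rectangles.
Independent centers and typical $\times b$ orbits are treated by the same argument.
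\end{abstract}

\maketitle

\section{Introduction}

Given a random sequence of sets whose diameters tend to $0$, a basic problem of metric
approximation is to compute the dimension of the set of points which belong to
infinitely many of them. For arcs placed uniformly on the circle, this was done by Fan
and Wu \cite{FW}. Feng, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{FJJS}
treated general shapes when the law of the centers is not purely singular, and
Ekstr\"om, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{EJJS} treated rectangles
in products of Ahlfors-regular spaces.

A missing digit carpet $K\subset[0,1]^2$ is in general not a product, and the amount of
$K$ inside a thin rectangle depends on the position of this rectangle. Let
$(X_k)_{k\geq1}$ be either an i.i.d.\ sequence distributed according to the
Ahlfors-regular self-similar measure $\mu_0$ on $K$, or a $\mu_0$-typical $\times b$
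orbit, and set
\begin{equation}\label{eqW}
R_k=X_k+(-k^{-\tau_1},k^{-\tau_1})\times(-k^{-\tau_2},k^{-\tau_2}),
\qquad W_{\tau_1,\tau_2}=\limsup_{k\to+\infty}R_k .
\end{equation}
Daviaud \cite[Theorem 3.1]{D} computed $\dim_H W_{\tau_1,\tau_2}$ for
$1/\dim_H K\leq\tau_1\leq\tau_2$. His formula has three regimes and involves the
multifractal spectrum of the projection of $\mu_0$ on the second axis.

His proof, the only one we know of, uses two-sided estimates for the Hausdorff content
of pieces of $K$, large deviation estimates for the coarse multifractal spectrum, and
the mass transference principle of \cite{Dmtp}. It requires separate discussions for
centers close to the boundary of a $b$-adic square and for carpets contained in a line,
and the case of orbits rests on a mixing argument from \cite{Dmix}. Simpler proofs of
mass transference principles are now available (see He \cite{He}), but they concern
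only one of these ingredients.

The purpose of this article is to prove the whole theorem without any of them. For each
$q\in[1,2]$, we obtain an upper bound from a single expectation, and a lower bound from
a measure built digit by digit. The intermediate value theorem then provides a $q$ for
which the two bounds agree. As a by-product, the three regimes merge into the single
formula \eqref{eqMin}. The shrinking target problem, also studied in \cite{D} and
independently in \cite{AJW}, is not considered here.

Let us indicate what is borrowed. From \cite{D} we keep the idea of looking for one
rectangle of a prescribed type in each square of an intermediate generation. Cantor
sets with digits constrained along sparse windows are a classical tool for limsup sets,
see \cite{HV} and, on carpets, \cite{BR,AJW}. Combining such a set with the fact that a
typical orbit quickly visits all cylinders of a given length is in the spirit of Fan,
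Schmeling and Troubetzkoy \cite{FST}. The parameter $q$ enters through the usual
Cram\'er--Chernoff change of measure, and our treatment of adjacent cells is a standard
device in the study of $L^q$-spectra.

Section \ref{SecPre} fixes the notations and Section \ref{SecMain} contains the
statement. Two short lemmas are established in Section \ref{SecLem}, and the theorem is
proved in Section \ref{SecProof}.

\section{Preliminaries and notations}\label{SecPre}

The plane carries the supremum norm, $|E|$ is the diameter of a set $E$, and $\pi_2$ is
the projection on the second coordinate.

\subsection{Geometric measure theory}
For $s>0$, the Hausdorff content $\HC(E)$ is the infimum of $\sum_i|U_i|^s$ over the
countable covers $(U_i)$ of $E$. It is countably subadditive, and $\HC(E)=0$ implies
$\dim_H E\leq s$. We will use the mass distribution principle \cite[Chapter 4]{F}: if
a compact set $E$ carries a probability measure $\nu$ with $\nu(Q)\leq C|Q|^s$ for all
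small enough axis-parallel squares $Q$, then $\dim_H E\geq s$.

\subsection{Missing digit sets}
Fix an integer $b\geq2$ and a set $\A\subset\{0,\dots,b-1\}^2$ with $m=\#\A\geq2$. Let
$\Sigma=\A^{\mathbb N}$, let $\sigma$ be the shift on $\Sigma$, and let $\eta$ be the
uniform Bernoulli measure. The cylinder of a word $u$ is denoted by $[u]$. The carpet,
its measure and its dimension are
\[
K=\Pi(\Sigma),\qquad \mu_0=\eta\circ\Pi^{-1},\qquad s_0=\log_b m,
\qquad\text{where }\ \Pi(\omega)=\sum_{t\geq1}b^{-t}\omega_t .
\]
The \emph{row} of a letter $(i,j)\in\A$ is $j$. Let $J$ be the set of rows which occur
in $\A$. For $j\in J$, let $r_j\geq1$ be the number of letters in row $j$, and let
$p_j=r_j/m$. For $w\in J^L$ we write $r(w)=\prod_t r_{w_t}$ and
$p(w)=\prod_t p_{w_t}=m^{-L}r(w)$.

\subsection{Multifractal analysis of the projected measure}
For $q\in\mathbb R$, put
\[
Z_q=\sum_{j\in J}p_j^q,\quad p_{j,q}=\frac{p_j^q}{Z_q},\quad
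\kappa_q=-\sum_{j\in J}p_{j,q}\log_b p_j,\quad
h_q=-\sum_{j\in J}p_{j,q}\log_b p_{j,q}.
\]
These quantities are continuous in $q$ and satisfy
\begin{equation}\label{eqBasic}
\log_b Z_q=h_q-q\kappa_q,\qquad h_q\leq\kappa_q\leq s_0,\qquad h_1=\kappa_1 .
\end{equation}
Here $h_q\leq\kappa_q$ is Gibbs' inequality, and $\kappa_q\leq s_0$ holds because
$p_j\geq1/m$. Since $\log_b Z_q$ is convex with derivative $-\kappa_q$, the mapping
$q\mapsto\kappa_q$ is non-increasing.

The projection $\pi_2\mu_0$ is the self-similar measure associated with the maps
$y\mapsto(y+j)/b$ and the weights $p_j$, $j\in J$. Its multifractal spectrum
$D(\alpha)$ is the Hausdorff dimension of the set of points where its local dimension
exists and equals $\alpha$. The classical multifractal formalism under the open set
condition \cite{AP} gives
\begin{equation}\label{eqDict}
\dim_H\pi_2\mu_0=\kappa_1\qquad\text{and}\qquad D(\kappa_q)=h_q
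\quad\text{for every }q\in\mathbb R .
\end{equation}
(If all the $p_j$ are equal, this is immediate, every term being $\log_b\#J$.) We need
\eqref{eqDict} only to express the answer in the notations of \cite{D}.

\section{Main result}\label{SecMain}

Given $\tau_1\leq\tau_2$, write $\tau=\tau_2/\tau_1$ and
\begin{gather*}
v_\tau(\alpha)=s_0+(\tau-2)\alpha-(\tau-1)D(\alpha),\\
U(q)=\frac{1+(\tau_2-\tau_1)\log_b\sum_{j\in J}p_jr_j^{\,q-1}}
{\tau_1+(q-1)(\tau_2-\tau_1)}\qquad(1\leq q\leq2).
\end{gather*}

\begin{theorem}\label{Thm}
Let $1/s_0\leq\tau_1\leq\tau_2$. Let $(X_k)_{k\geq1}$ be either an i.i.d.\ sequence of
law $\mu_0$, or the orbit $(b^kx)_{k\geq1}$ of a point $x\in\mathbb T^2$. Then, almost
surely (respectively, for $\mu_0$-almost every $x$), the set \eqref{eqW} satisfies
\begin{equation}\label{eqMin}
\dim_H W_{\tau_1,\tau_2}=\min_{1\leq q\leq2}U(q),
\end{equation}
and this number is equal to
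\begin{equation}\label{eqCases}
\begin{cases}
\dfrac1{\tau_1}
 &\text{if }\ \dfrac1{\tau_1}\leq s_0-\dim_H\pi_2\mu_0,\\[3mm]
\dfrac1{\tau_1}-(\tau-1)\big(\beta-D(\beta)\big)
 &\text{if }\ s_0-\dim_H\pi_2\mu_0\leq\dfrac1{\tau_1}\leq v_\tau(\kappa_2),\\[3mm]
\dfrac{1+(\tau_2-\tau_1)\big(s_0-2\kappa_2+D(\kappa_2)\big)}{\tau_2}
 &\text{if }\ \dfrac1{\tau_1}\geq v_\tau(\kappa_2).
\end{cases}
\end{equation}
In the second case, $\beta$ is the unique solution of $v_\tau(\beta)=1/\tau_1$ in
$[\kappa_2,\kappa_1]$, and the dimension also equals $s_0-\beta$.
\end{theorem}

\begin{remark}
(1) Formula \eqref{eqCases} is \cite[Theorem 3.1]{D}. There, for $\tau>1$, the number
$\beta$ is defined as the unique solution in $(-\infty,\kappa_{(\tau-2)/(\tau-1)}]$.
As $(\tau-2)/(\tau-1)<1$, this half-line contains $[\kappa_2,\kappa_1]$, so the two
definitions agree.

(2) No assumption is made on the rows. In particular, $K$ may lie in a line, and
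$\tau=1$ is allowed.

(3) The rectangles may be taken in $\mathbb R^2$ or in $\mathbb T^2$. We write the
proof in the plane. The quotient map preserves Hausdorff dimension, so the lower bound
passes to the torus. The upper bound holds there with the same proof, the cells of
Section \ref{SecLem} being read modulo $\mathbb Z^2$.
\end{remark}

\section{Some preliminaries to the proof}\label{SecLem}

In both models we write $X_k=\Pi(\xi_k)$ with $\xi_k\in\Sigma$. In the first one, the
$\xi_k$ are independent of law $\eta$. In the second one, $\xi_k=\sigma^k\omega$ with
$\omega$ of law $\eta$, so that $x=\Pi(\omega)$ has law $\mu_0$ and $X_k=b^kx$ modulo
$\mathbb Z^2$. Only the following two properties will be used.
\begin{itemize}
\item[(P1)] Each $\xi_k$ has law $\eta$.
\item[(P2)] For each $e\geq1$, the prefixes of length $e$ of
$\xi_e,\xi_{2e},\xi_{3e},\dots$ are independent.
\end{itemize}
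For orbits, (P2) holds because these prefixes are disjoint blocks of $\omega$.

\subsection{Strips}
For $n\geq0$, set
\[
L_n=\lfloor(\tau-1)n\rfloor,\qquad e_n=n+L_n,\qquad
N_n=\{k\geq1:\ b^n\leq k^{\tau_1}<b^{n+1}\}.
\]
The sets $N_n$ partition the positive integers into intervals, and
$\#N_n\asymp b^{n/\tau_1}$ for large $n$. Given $v\in\A^n$ and $w\in J^{L_n}$, define
the \emph{strip of generation $n$}
\[
S(v,w)=\{z\in[v]:\ z_{n+t}\text{ lies in row }w_t\text{ for }1\leq t\leq L_n\}.
\]
The strips of generation $n$ partition $\Sigma$. The strip $S(v,w)$ is a union of
$r(w)$ cylinders of length $e_n$, so that
\begin{equation}\label{eqMass}
\eta(S(v,w))=m^{-e_n}r(w)=m^{-n}p(w).
\end{equation}
The digits prescribed by $v$ and $w$ determine a closed cell of the grid
$b^{-n}\mathbb Z\times b^{-e_n}\mathbb Z$ which contains $\Pi(S(v,w))$, and distinct
strips determine distinct cells. For two strips of the same generation, write
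$S\sim S'$ if their cells intersect. This relation is symmetric, and each $S$ is
related to at most $9$ strips, itself included.

\begin{lemma}\label{LemStrip}
Let $n\geq2$ and let $S$ be the strip of generation $n$ containing $\xi_k$.
\begin{itemize}
\item[(1)] If $k\in N_n$, then $R_k\cap K\subset\bigcup_{S'\sim S}\Pi(S')$.
\item[(2)] If $k\in N_{n-2}$, then $\Pi(S)\subset R_k$.
\end{itemize}
\end{lemma}

\begin{proof}
The center of $R_k$ lies in the cell of $S$, and $\tau(n-1)\leq e_n\leq\tau n$. If
$k\in N_n$, the half-sides of the open rectangle $R_k$ are at most $b^{-n}$ and
$b^{-\tau n}\leq b^{-e_n}$. Hence $R_k$ meets only cells which intersect that of $S$.
If $k\in N_{n-2}$, the half-sides are larger than $b^{-n}$ and
$b^{-\tau(n-1)}\geq b^{-e_n}$. Hence $R_k$ contains the cell of $S$.
\end{proof}

\subsection{Typical row words}
For $q\in[1,2]$, define
\[
a_q=\frac1{\tau_1}-(\tau-1)(\kappa_q-h_q),\qquad c_q=s_0-\kappa_q .
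\]
By \eqref{eqBasic}, one has $a_q\leq1/\tau_1\leq s_0$ and $c_q\geq0$. The next lemma
explains these numbers: among the rectangles indexed by $N_n$, one expects about
$b^{a_qn}$ whose strip branches at rate $c_q$.

\begin{lemma}\label{LemWords}
Let $q\in[1,2]$. There exist sets $G_n\subset J^{L_n}$ such that, as $n\to+\infty$,
\begin{itemize}
\item[(1)] $\log_b r(w_1\dots w_t)=c_qt+o(n)$, uniformly in $w\in G_n$ and
$0\leq t\leq L_n$;
\item[(2)] $\sum_{w\in G_n}p(w)=b^{(a_q-1/\tau_1)n+o(n)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu_q$ be the Bernoulli measure on $J^{\mathbb N}$ with weights $p_{j,q}$. By the
strong law of large numbers and Egorov's theorem,
$t^{-1}\log_b p(y_1\dots y_t)\to-\kappa_q$ uniformly for $y$ in a set $G$ with
$\nu_q(G)\geq1/2$. Let $G_n$ be the set of prefixes of length $L_n$ of the elements of
$G$. Then $\log_b p(w_1\dots w_t)=-\kappa_qt+o(n)$ uniformly in $w\in G_n$ and
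$t\leq L_n$, which is (1). Moreover, for $w\in G_n$, \eqref{eqBasic} gives
\[
p(w)=\nu_q([w])\,Z_q^{L_n}\,p(w)^{1-q}=\nu_q([w])\,b^{-(\kappa_q-h_q)L_n+o(n)} .
\]
Since $1/2\leq\sum_{w\in G_n}\nu_q([w])\leq1$, summing over $G_n$ yields (2).
\end{proof}

\section{Proof of Theorem \ref{Thm}}\label{SecProof}

Write $W=W_{\tau_1,\tau_2}$ and, for $t\geq0$,
\[
M_q(t)=\frac{a_q+tc_q}{1+t}.
\]
In Subsections \ref{SecUp} and \ref{SecLow}, we prove the following.

\begin{proposition}\label{Prop}
For every $q\in[1,2]$, almost surely,
\[
\min_{0\leq t\leq\tau-1}M_q(t)\ \leq\ \dim_H W\ \leq\ U(q).
\]
\end{proposition}

Let us first deduce the theorem. By \eqref{eqBasic},
\[
\log_b\sum_{j\in J}p_jr_j^{\,q-1}=(q-1)s_0+\log_bZ_q=(q-1)c_q-(\kappa_q-h_q),
\]
so that $U(q)=M_q\big((q-1)(\tau-1)\big)$. The two bounds therefore agree as soon as
$M_q$ reaches its minimum over $[0,\tau-1]$ at $(q-1)(\tau-1)$. Now $M_q$ is monotonic,
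in a direction given by the sign of
\[
c_q-a_q=v_\tau(\kappa_q)-\frac1{\tau_1},
\]
where we used \eqref{eqDict}. Notice also that
$v_\tau(\kappa_1)=s_0-\kappa_1=s_0-\dim_H\pi_2\mu_0$.

\medskip
\noindent\textbf{Case 1: $1/\tau_1\leq v_\tau(\kappa_1)$.}
Take $q=1$. Then $M_1$ is non-decreasing, and $\dim_HW=M_1(0)=1/\tau_1$.

\medskip
\noindent\textbf{Case 2: $v_\tau(\kappa_1)\leq1/\tau_1\leq v_\tau(\kappa_2)$.}
By continuity, $a_q=c_q$ for some $q\in[1,2]$. For any such $q$, the function $M_q$ is
constant, and $\dim_HW=a_q=c_q$. With $\beta=\kappa_q$, this reads
\[
\dim_HW=\frac1{\tau_1}-(\tau-1)(\beta-D(\beta))=s_0-\beta .
\]
Every point of $[\kappa_2,\kappa_1]$ is of the form $\kappa_q$ with $q\in[1,2]$, so the
last equality also shows that $\beta$ is unique.

\medskip
\noindent\textbf{Case 3: $1/\tau_1\geq v_\tau(\kappa_2)$.}
Take $q=2$. Then $M_2$ is non-increasing, and
\[
\dim_HW=M_2(\tau-1)=\frac{1+(\tau_2-\tau_1)(s_0-2\kappa_2+h_2)}{\tau_2}.
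\]

This proves \eqref{eqCases}. In each case the almost sure value of $\dim_HW$ is one of
the numbers $U(q)$, and it is at most all of them, which proves \eqref{eqMin}.

\subsection{Proof of the upper bound}\label{SecUp}
Let $\gamma=q-1\in[0,1]$ and $s>U(q)$; notice that $U(q)>0$. If $S=S(v,w)$ has
generation $n$, then $\Pi(S)$ can be covered by one square of side $b^{-n}$, or by
$r(w)$ squares of side $b^{-e_n}$. Hence
\[
\HC(\Pi(S))\leq b^{-ns}\min\{1,r(w)b^{-sL_n}\}
\leq b^{-ns}\big(r(w)b^{-sL_n}\big)^{\gamma}=:f(S).
\]
For $n\geq2$ and $k\in N_n$, let $Y_k=\sum_{S'\sim S}f(S')$, where $S$ is the strip of
generation $n$ containing $\xi_k$. By Lemma \ref{LemStrip}(1),
$\HC(R_k\cap K)\leq Y_k$.

Within one generation, $\eta(S)$ and $f(S)$ are both non-decreasing functions of
$r(w)$. Therefore
\[
\eta(S)f(S')\leq\eta(S)f(S)+\eta(S')f(S')
\]
for all $S,S'$. Using (P1) and \eqref{eqMass}, we get
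\[
\mathbb E\,Y_k=\sum_{S}\sum_{S'\sim S}\eta(S)f(S')\leq18\sum_S\eta(S)f(S)
=18\,b^{-ns}\Big(b^{-\gamma s}\sum_{j\in J}p_jr_j^{\gamma}\Big)^{L_n}.
\]
By the definition of $U(q)$, there is thus a constant $C$ such that
\[
\sum_{k\in N_n}\mathbb E\,Y_k\leq C\,b^{-n(1+\gamma(\tau-1))(s-U(q))}.
\]
This is summable in $n$, so $\sum_kY_k<+\infty$ almost surely. Since $K$ is closed and
$|R_k|\to0$, one has $W\subset K$. Hence $\HC(W)\leq\sum_{k\geq k_0}Y_k$ for all large
$k_0$, so that $\HC(W)=0$ and $\dim_HW\leq s$. It remains to let $s$ decrease to $U(q)$
along a sequence. \qed

\subsection{Proof of the lower bound}\label{SecLow}
Since $M_q(0)=a_q$, we may assume that $a_q>0$. Fix $a$ and $s$ with
\begin{equation}\label{eqs}
0<a<a_q\qquad\text{and}\qquad 0<s<\min_{0\leq t\leq\tau-1}\frac{a+tc_q}{1+t}.
\end{equation}
It is enough to prove that $\dim_HW\geq s$ almost surely. Notice that $s<a<s_0$. Set
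$\ell_n=\lfloor an/s_0\rfloor\leq n$, and call a strip $S(v,w)$ of generation $n$
\emph{good} if $w$ belongs to the set $G_n$ of Lemma \ref{LemWords}.

\medskip
\noindent\textbf{Step 1: every cylinder of length $\ell_n$ contains a covered good
strip.}
For $u\in\A^{\ell_n}$, let $E_n(u)$ be the union of the good strips of generation $n$
contained in $[u]$. By \eqref{eqMass} and Lemma \ref{LemWords}(2),
\[
\eta(E_n(u))=m^{-\ell_n}\sum_{w\in G_n}p(w)=b^{(a_q-a-1/\tau_1)n+o(n)}.
\]
Membership in $E_n(u)$ depends only on the first $e_n$ letters, and $N_{n-2}$ contains
$b^{n/\tau_1+o(n)}$ multiples of $e_n$. By (P1) and (P2),
\[
\mathbb P\big(\exists u\in\A^{\ell_n},\ \forall k\in N_{n-2},\ \xi_k\notin E_n(u)\big)
\leq m^{n}\exp\big(-b^{(a_q-a)n+o(n)}\big),
\]
which is summable in $n$. The Borel--Cantelli lemma and Lemma \ref{LemStrip}(2) now
show that, almost surely, for every large $n$ and every $u\in\A^{\ell_n}$, one can
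select a good strip $S_n(u)$ of generation $n$ such that
\begin{equation}\label{eqHit}
S_n(u)\subset[u]\qquad\text{and}\qquad
\Pi(S_n(u))\subset R_k\ \text{ for some }k\in N_{n-2}.
\end{equation}
We fix such an outcome and such a selection. The rest of the proof is deterministic.

\medskip
\noindent\textbf{Step 2: a measure carried by $W$.}
Choose integers $n_1<n_2<\cdots$ for which \eqref{eqHit} holds, growing so fast that
$e_{n_{i-1}}\leq\ell_{n_i}$ and $e_{n_{i-1}}=o(n_i)$. The \emph{windows}
$(\ell_{n_i},e_{n_i}]$ are then pairwise disjoint. Consider the compact set
\[
F=\big\{z\in\Sigma:\ z\in S_n(z_1\dots z_{\ell_n})
\text{ for every }n\in\{n_1,n_2,\dots\}\big\}.
\]
By \eqref{eqHit}, $\Pi(F)\subset W$.

The elements of $F$ can be written down letter by letter. Outside the windows, each
letter has $m$ possible values. When the window of $n=n_i$ begins, the word
$z_1\dots z_{\ell_n}$ is known, hence so is the strip
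$S_n(z_1\dots z_{\ell_n})=S(v,w)$. The letters in positions $(\ell_n,n]$ are then
imposed by $v$, and for $1\leq t\leq L_n$ the letter $z_{n+t}$ has $r_{w_t}$ possible
values. Let $\lambda$ be the probability measure on $F$ obtained by drawing each letter
uniformly among its possible values.

\medskip
\noindent\textbf{Step 3: the mass of cylinders.}
For $z\in F$, let $H(t)=-\log_b\lambda([z_1\dots z_t])$. This is the sum, over the
first $t$ positions, of the logarithms of the numbers of possible values. All the
estimates below are uniform in $z$. For $n=n_i$, counting only the free positions
between the previous window and the present one gives
\[
H(\ell_n)=H(n)\geq s_0(\ell_n-e_{n_{i-1}})=an+o(n).
\]
As the selected strip is good, Lemma \ref{LemWords}(1) yields
\[
H(n+t)\geq an+c_qt+o(n)\qquad\text{for }0\leq t\leq L_n .
\]
Since $t/n\leq\tau-1$, \eqref{eqs} shows that the right-hand side is at least $s(n+t)$
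when $i$ is large. As $H$ is constant on $[\ell_n,n]$, we obtain $H(t)\geq st$ for all
$t\in[\ell_n,e_n]$. Between two windows, $H$ increases by $s_0>s$ at each step, so this
inequality persists. Consequently, for every large $t$,
\[
\lambda([u])\leq b^{-st}\qquad\text{for all }u\in\A^t .
\]

Finally, a square $Q$ with $b^{-t-1}\leq|Q|<b^{-t}$ meets at most four closed $b$-adic
squares of generation $t$. Thus $\Pi^{-1}(Q)$ is covered by at most four cylinders of
length $t$, and $\lambda(\Pi^{-1}(Q))\leq4b^s|Q|^s$ when $Q$ is small. By the mass
distribution principle,
\[
\dim_HW\geq\dim_H\Pi(F)\geq s .
\]
This completes the proof of Proposition \ref{Prop}, hence of Theorem \ref{Thm}. \qed

\end{document}
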